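\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\def\rmlabel{\upshape({\itshape\roman*\,})}
\def\alabel{\upshape({\itshape\alph*\,})}
\let\eps=\varepsilon
\let\rho=\varrho
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title[Hamiltonicity in arbitrary uniformity]{On the Hamiltonicity of hypergraphs of arbitrary uniformity with high minimum co-degree}
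\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\eps>0$ there is a constant $C$ such that, for every $n$ and all but at most $C$ values of $k$, every $k$-uniform hypergraph on $n$ vertices with minimum co-degree at least $(\frac12+\eps)(n-k+1)$ contains a tight Hamiltonian cycle. All $k\le n/C$ are covered. Exceptions do exist: for $|n-2k|\le1$ the constant $\frac12$ must be raised to at least $\frac23$, so the formula conjectured by Katona and Kierstead fails there.
\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem~\cite{dirac} says that minimum degree $n/2$ forces a Hamiltonian cycle in a graph with $n$ vertices, for every $n\ge3$. Its known analogues for $k$-uniform hypergraphs require $n$ to be very large in terms of $k$. We ask what remains true when no relation between $n$ and $k$ is imposed.

A \emph{$k$-graph} $H$ on a vertex set $V$ is a family of $k$-subsets of $V$, called \emph{edges}. A vertex $v$ is a \emph{neighbour} of a $(k-1)$-set $S$ if $S\cup\{v\}\in H$. The \emph{minimum co-degree} $\delta_{k-1}(H)$ is the least number of neighbours of a $(k-1)$-set; it is at most $n-k+1$, where $n=|V|$. A \emph{tight cycle} is a cyclic ordering of more than $k$ distinct vertices in which any $k$ consecutive ones form an edge. It is \emph{Hamiltonian} if it uses all of~$V$.

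\begin{defin}
For $2\le k<n$, let $h_k(n)$ be the least integer $h$ such that every $k$-graph $H$ on $n$ vertices with $\delta_{k-1}(H)\ge h$ has a tight Hamiltonian cycle.
\end{defin}

Katona and Kierstead~\cite{KK} proved that a co-degree of about $(1-\frac1{2k})n$ suffices and conjectured the formula
\begin{equation}\label{eq:KK}
h_k(n)=\Big\lfloor\frac{n-k+3}2\Big\rfloor,
\end{equation}
which for $k=2$ is Dirac's theorem (see also the survey~\cite{sur}). R\"odl, Ruci\'nski, and Szemer\'edi showed with the absorbing method that $h_k(n)=(\frac12+o(1))n$ for every fixed~$k$~\cite{rrs3,rrsk}, and they confirmed~\eqref{eq:KK} for $k=3$ and large $n$~\cite{rrsexact}. A proof of~\eqref{eq:KK} for every fixed $k$ and large $n$ has been announced by Lang, Letzter, Ranganathan, and Sanhueza-Matamala (see~\cite{LWZZ}).

Degrees of smaller sets have been studied in parallel. For vertex degrees in $3$-graphs, the constant $0.8$ of R\"odl, Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRSS} was improved to the optimal $5/9$ in~\cite{RRRSS}; higher uniformities are treated in~\cite{LS,LSV,LWZZ}. In all these asymptotic results $k$ is fixed while $n$ grows. The same is true of the approach in~\cite{LSband}, which avoids absorption and regularity. We know of no earlier bound of the form $h_k(n)\le(1-c)(n-k)$, with $c>0$ constant, for $k$ proportional to~$n$.

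We show that the constant $\frac12$ is correct for all $k$, apart from boundedly many values singled out by an arithmetic condition.

\begin{defin}
A pair $(n,k)$ is \emph{$A$-resonant} if $n$ divides $a(k-1)+b$ for some integers $a$ and $b$ with $1\le a\le A$ and $0\le b\le A$.
\end{defin}

\begin{theorem}\label{main}
For every $\eps\in(0,\frac12)$ there is an integer $A$ with the following property. If $2\le k<n$ and $(n,k)$ is not $A$-resonant, then every $k$-graph $H$ on $n$ vertices with
\begin{equation}\label{eq:deg}
\delta_{k-1}(H)\ge\big(\tfrac12+\eps\big)(n-k+1)
\end{equation}
contains a tight Hamiltonian cycle.
\end{theorem}

\begin{cor}\label{cor}
For every $\eps\in(0,\frac12)$ there is a constant $C$ such that~\eqref{eq:deg} forces
\begin{enumerate}[label=\alabel]
\item a tight Hamiltonian cycle whenever $n\ge Ck$;
\item a tight Hamiltonian cycle for each $n$ and all but at most $C$ values of $k$;
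\item a tight cycle on at least $n-C$ vertices whenever $k\le n-C$.
\end{enumerate}
\end{cor}

Part ({\itshape a\,}) is the theorem of R\"odl, Ruci\'nski, and Szemer\'edi with a linear bound on~$n$. This order of magnitude is optimal, and the exceptions in part ({\itshape b\,}) cannot be removed.

\begin{theorem}\label{lower}
If $|n-2k|=1$, then $h_k(n)\ge(\frac23-o(1))(n-k)$. If $n=2k$, then $h_k(n)\ge(\frac34-o(1))(n-k)$.
\end{theorem}

Thus for every large $n$ there is a $k$ for which~\eqref{eq:KK} is false, even asymptotically. The threshold is also very sensitive to $k$. For large odd $n$, the ratio $h_k(n)/(n-k)$ is at least $\frac23-o(1)$ at $k=(n+1)/2$, while at $k=(n+3)/2$ it is $\frac12+o(1)$.

The lower bounds start from an idea in~\cite{KK,HZ}. Given $X\subseteq V$, call $|e\cap X|$ the \emph{level} of a set $e$. Along a Hamiltonian cycle the level of the edges changes by at most one at a time, and its average is $k|X|/n$. So the cycle has an edge of level $j$ whenever $|j-k|X|/n|<1$. Here are two consequences.
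\begin{enumerate}[label=\rmlabel]
\item Take $|X|=\lfloor n/2\rfloor$ and all $k$-sets whose level is not $\lfloor k/2\rfloor$. This $k$-graph is not Hamiltonian and has minimum co-degree at least $(n-k-1)/2$. Hence $h_k(n)\ge(n-k)/2$ for all $k$, and the constant $\frac12$ in Theorem~\ref{main} is best possible.
\item Formula~\eqref{eq:KK} already fails for $(n,k)=(8,4)$. Let $|X|=4$, let $M_1,M_2,M_3$ be the three perfect matchings on $X$, and let $Y=V\setminus X=\{y_1,\dots,y_4\}$. Take all $4$-sets whose level is not $2$, together with the sets $P\cup Q$ where, for some $i\le3$, we have $P\in M_i$ and $y_i\in Q\in\binom Y2$. Every triple has at least three neighbours. A Hamiltonian cycle would contain an edge of level $2$ and also its complement, but no two edges of level $2$ are complementary.
\end{enumerate}

We do not determine $h_k(n)$ at resonant pairs, and our method does not give exact values.

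\begin{problem}
Does~\eqref{eq:KK} hold for $n\ge Ck$ with an absolute constant $C$? Is $h_k(3k)=(1+o(1))k$? What is the asymptotic value of $h_k(2k)$?
\end{problem}

\section{Outline of proof and preliminaries}

\subsection{Outline}

Put $r=k-1$. We call the elements of $\ZZ_n$ \emph{positions} and a bijection $\pi\colon\ZZ_n\to V$ an \emph{arrangement}. We look for an arrangement that maps every \emph{window} $W_p=\{p,\dots,p+r\}$ to an edge.

The arithmetic enters through a clock. Suppose that $qr\equiv s\pmod n$, and give the position $p$ the time $qp$ modulo $n$. Moving one position to the right advances the time by~$q$. Moving from the first position of a window to its last advances it by $s$. If $q$ and $s$ are positive and small compared with $n$, we can treat the windows in order of time, working in many places of the cycle at once. We shall deduce Theorem~\ref{main} from the following statement.

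\begin{theorem}\label{clock}
For all $\eps\in(0,\frac12)$ and $\lambda\ge1$ there is $T_0=T_0(\eps,\lambda)$ with the following property. Let $2\le k<n$, and let $q$ and $s$ be positive integers with
\[
qr\equiv s\pmod n,\qquad \max(q,s)\le\lambda\min(q,s),\qquad T:=\lceil n/\min(q,s)\rceil\ge T_0.
\]
Then every $k$-graph on $n$ vertices satisfying~\eqref{eq:deg} has a tight Hamiltonian cycle.
\end{theorem}

The proof uses no absorbers. We split the windows into two halves according to their times. For each half we run a random process, the \emph{sweep}, which tries to turn all its windows into edges. Four lemmas are needed. The Transfer Lemma provides one step of the sweep. The Flushing Lemma describes an idealised sweep that ignores~$H$. The Mixing Lemma compares the two and shows that the real sweep forgets its past, so that it can reach almost any prescribed final state.

Since $T$ may be a constant, all this holds only locally and with probability close to one. We therefore finish with the Local Lemma. For that purpose the Shuffling Lemma supplies a random arrangement which is locally almost uniform but has dependence of bounded range. The proof of Theorem~\ref{main} then has four steps.
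\begin{enumerate}
\item Find a clock.
\item Show that the two halves can be repaired independently of each other.
\item Cut each half into short segments, each of which can very likely be repaired.
\item Choose an arrangement in which all segments can be repaired.
\end{enumerate}

Several ingredients have precedents. Random walks guided by fractional matchings were used to build Hamiltonian cycles in~\cite{CK,GGJKO}. Entropy arguments for the loss of memory in local dynamics are familiar from noisy cellular automata, see e.g.~\cite{MST}. Applying the Local Lemma on successive scales goes back to Alon~\cite{Alon}.

\subsection{Preliminaries}

If $g$ permutes the positions, then $\pi g$ denotes the arrangement $u\mapsto\pi(g(u))$. To \emph{shuffle} a set of positions is to apply a uniformly random permutation of it. The \emph{cut} $c\in\ZZ_n$ is the gap between the positions $c-1$ and $c$, and $[c,c')$ is the cyclic interval between two cuts. A function of $\pi$ \emph{depends only on} a set $C$ of cuts if it is determined by the sets $\pi([c,c'))$ with $c,c'\in C$. We often use the following observation.
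\begin{equation}\label{eq:inout}
\text{\emph{An interval avoiding both $p$ and $p+r$ lies inside $W_p$ or is disjoint from it.}}
\end{equation}

Logarithms are natural. A binomial or hypergeometric variable with $m$ trials deviates from its mean by $t$ or more in a given direction with probability at most $e^{-2t^2/m}$ (Hoeffding). A sum of independent indicators with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$ (Chernoff). See~\cite{JLR} for both. We use the Local Lemma in the following form~\cite{AS}.

\begin{lemma}\label{LLL}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each has probability at most $x$ and shares variables with at most $m$ others, where $ex(m+1)\le1$. Then with positive probability none of them occurs.
\end{lemma}

We write $\HH$ for entropy and $\KL$ for relative entropy, and we use the chain rule, the data processing inequality, and Pinsker's inequality freely (see~\cite{CT}). Let $\phi$ be a random element of a finite set $\Omega$, and let $Z$ be a discrete random variable. The \emph{deficit} of $\phi$ given $Z$ is
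\begin{equation}\label{eq:deficit}
\Delta(\phi\mid Z)=\log|\Omega|-\HH(\phi\mid Z)=\min_\nu\KL\big(\mathrm{law}(\phi,Z)\,\big\|\,\mathrm{unif}\otimes\nu\big).
\end{equation}
The minimum is over probability measures $\nu$ and is attained at the law of $Z$. The deficit does not increase under any of the following operations:
\begin{enumerate}[label=(D\arabic*)]
\item replacing $Z$ by a function of $Z$ and of independent randomness;
\item replacing $\phi$ by its image under a surjection whose fibres have equal size;
\item passing from $\Delta((\phi_1,\phi_2)\mid Z)$ to $\Delta(\phi_1\mid\phi_2,Z)$, when $\Omega$ is a product.
\end{enumerate}
Finally, we need the comparison of relative entropy with Dobrushin's coefficient due to Cohen, Iwasa, Rautu, Ruskai, Seneta, and Zb\u aganu~\cite{Cohen}.

\begin{lemma}\label{sdpi}
Let $K$ be a stochastic matrix with $\sum_y\min(K(x,y),K(x',y))\ge\theta$ for all rows $x,x'$. Then $\KL(\mu K\|\nu K)\le(1-\theta)\KL(\mu\|\nu)$ for all probability vectors $\mu$ and~$\nu$.
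\end{lemma}

\section{The four main lemmas}

In this section $H,\eps,\lambda,q,s$, and $T$ are as in Theorem~\ref{clock}. We regard $\eps$ and $\lambda$ as fixed and $T$ as large. A quantity is \emph{negligible} if, for every fixed $C$, it is at most $T^{-C}$ once $T$ is large in terms of $C,\eps$, and $\lambda$. Set
\[
w=\lceil\log^2T\rceil,\qquad D=s+2w^2q,\qquad \ell=3wT.
\]
Then $e^{-cw}$ is negligible for every fixed $c>0$, and $(w+1)D=O(w^3n/T)=o(n)$.

\subsection{The Transfer Lemma}

Let $M,X,Y\subseteq V$ be disjoint, with $|M|=k-2$ and $|X|=|Y|=w$. Join $x\in X$ to $y\in Y$ if $M\cup\{x,y\}\in H$. We call $(M,X,Y)$ \emph{dense} if this bipartite graph has minimum degree at least $(1+\eps)w/2$.

\begin{lemma}[Transfer Lemma]\label{transfer}
For every triple $(M,X,Y)$ there is a doubly stochastic matrix $K=K_{M,X,Y}$, indexed by $X\times Y$, with the following properties.
\begin{enumerate}[label=\alabel]
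\item If $x\in X$ is random and $y$ is drawn from $K(x,\cdot)$, then $\Delta(y)\le(1-\eps^2)\Delta(x)$.
\item If the triple is dense and $K(x,y)>0$, then $M\cup\{x,y\}\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the triple is not dense, let all entries be $1/w$. Otherwise, first give every edge of the bipartite graph the weight $\eps/w$. Each vertex is left with a demand in $[1-\eps,1]$, and the two sides have equal total demand.

We check Hall's condition for these demands. Let $\varnothing\ne S\subseteq X$. If $|S|>(1-\eps)w/2$, then every vertex of $Y$ has a neighbour in $S$. If not, the neighbourhood of $S$ has demand at least $(1-\eps)(1+\eps)w/2\ge|S|$. So the weights extend to a doubly stochastic matrix supported on the edges. Any two vertices of $X$ have at least $\eps w$ common neighbours, so Lemma~\ref{sdpi} applies with $\theta=\eps^2$ and uniform $\nu$.
\end{proof}

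We fix these matrices and define the sweep. Split $\ZZ_n$ into two \emph{halves}, the intervals $[0,\lfloor n/2\rfloor)$ and $[\lfloor n/2\rfloor,n)$. The window $W_p$ \emph{belongs to} the half containing $qp$. Fix a half $I$ and put $t_0=\lceil n/4\rceil$ and $t_1=t_0+|I|$. Choose an integer $t^*$ such that the \emph{time}
\[
\tau(p)\in\{0,\dots,n-1\},\qquad \tau(p)\equiv qp+t^*\pmod n,
\]
lies in $[t_0,t_1)$ exactly when $qp\in I$. These positions $p$ are the \emph{steps}.

For $i\in\ZZ_q$, the \emph{row} $i$ consists of all $p$ with $\lfloor(qp+t^*)/n\rfloor\equiv i\pmod q$. It is an interval of at most $T$ positions, along which the time increases by $q$ from one position to the next. Write $qr=jn+s$. If a step $p$ lies in row $i$, then $p+r$ lies in row $i+j$ and has time $\tau(p)+s$; these are the \emph{rows of the step}. Joining each row $i$ to row $i+j$ partitions the rows into cycles, which we call \emph{rings}. Distances between rows are measured along the rings, and rows in different rings are infinitely far apart. We identify a set of rows with their union.

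The \emph{past pool} and the \emph{future pool} of a step $p$ are
\[
P_p=\{p-w+1,\dots,p\}\qquad\text{and}\qquad F_p=\{p+r,\dots,p+r+w-1\}.
\]
Each lies within one row. The times in $P_p$ are at most $\tau(p)$ and those in $F_p$ are at least $\tau(p)+s$. So the pools are disjoint from each other, and hence also from $\{p+1,\dots,p+r-1\}$. In particular $w\le n-r$.

Assign to each row $R$ a set $V_R$ of $|R|$ vertices, so that these \emph{row sets} partition $V$. The \emph{sweep} starts from a uniformly random arrangement with these row sets. It performs the steps in order of time, breaking ties arbitrarily. Step $p$ acts on the current arrangement $\rho$ as follows.
\begin{enumerate}
\item Let $M=\rho(\{p+1,\dots,p+r-1\})$, $X=\rho(P_p)$, $Y=\rho(F_p)$, and $x=\rho(p)$. Draw $y$ from $K_{M,X,Y}(x,\cdot)$.
\item Apply a permutation $\beta_p$ of $F_p$, chosen uniformly among those that bring $y$ to the position $p+r$.
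\item Apply an independent uniformly random permutation $\alpha_p$ of $P_p$.
\end{enumerate}
The step is \emph{dense} if $(M,X,Y)$ is. We realise $\beta_p$ as a function of $M$, of the contents of the two pools, and of an independent random variable. The \emph{input} of a row $R$ consists of its initial order, the $\alpha_p$ with $p\in R$, and these random variables for the steps with $p+r\in R$. Different rows have independent inputs.

Let $\rho_t$ be the arrangement after all steps of time less than $t$. Let $\pi_t$ arise from $\rho_{t_0}$ by applying only the permutations $\beta_p$ of those steps. The \emph{outcome} of the sweep is $\pi=\pi_{t_1}$. The positions in
\[
L_t=\{u\colon\tau(u)\ge t-wq\}
\]
are \emph{live} at time $t$.

\begin{claim}\label{basic}
The sweep has the following properties.
\begin{enumerate}[label=\alabel]
\item Before each step, the current arrangement is uniform among those with the given row sets.
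\item The outcome agrees with $\rho_{t_0}$ on $\{\tau<t_0+s\}$ and with $\rho_{t_1}$ on $\{\tau\ge t_1\}$. If step $p$ is dense, then $\pi(W_p)\in H$.
\item Given the row sets, a step of time at least $t$ reads and changes only the positions of $L_t$ in its own rows.
\item Two steps commute if they share no row, or if their times differ by less than $\min(q,s)$.
\item The restrictions of $\rho_t$ and $\pi_t$ to a row are functions of the inputs of the rows within distance $T$ of it.
\end{enumerate}
\end{claim}

\begin{proof}
Part ({\itshape a\,}) holds because $K$ is doubly stochastic.

If $\tau(p')\le\tau(p)$, then $P_{p'}\cap F_p=\varnothing$, so $\alpha_{p'}$ commutes with $\beta_p$. Hence the current arrangement can always be obtained by applying first all the $\beta$'s used so far and then all the $\alpha$'s. The former fix $\{\tau<t_0+s\}$ pointwise, and the latter fix $\{\tau\ge t_1\}$ pointwise. Immediately after $\beta_p$, the window $W_p$ carries $M\cup\{x,y\}$. The past pools of earlier steps and the future pools of later steps avoid $p$ and $p+r$. So~\eqref{eq:inout} gives $\pi(W_p)=M\cup\{x,y\}$, which proves~({\itshape b\,}).

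For ({\itshape c\,}), both pools are live, and it remains to determine $M$. Apply~\eqref{eq:inout} to the other rows and to the non-live part of each row of the step. The content of such a part is the row set minus the live vertices.

In both cases of ({\itshape d\,}) the four pools are disjoint. By~\eqref{eq:inout}, neither step changes anything that the other one reads.

For ({\itshape e\,}), divide $[t_0,t)$ into at most $T$ \emph{layers}, each consisting of at most $\min(q,s)$ consecutive times. By ({\itshape d\,}), any step of a layer could be performed first in that layer. So dependence spreads by at most one row per layer.
\end{proof}

\subsection{The Flushing Lemma}

An \emph{ideal} step simply shuffles $F_p$ and then $P_p$, independently and regardless of $H$. Let $t_0\le t$ and $t'=t+D\le t_1$. Performing all steps with times in $[t,t')$ ideally amounts to applying a random permutation $g$ of the positions. Call $u\in L_{t'}$ \emph{stale} if $\tau(g(u))<t+s+wq$, and \emph{fresh} otherwise.

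\begin{lemma}[Flushing Lemma]\label{flush}
Let $R$ be a row.
\begin{enumerate}[label=\alabel]
\item The number $m_R$ of stale positions in $R$ satisfies $\EE\,T^{m_R}\le(1+Te^{-w})^{2w}$. These numbers are independent for different rows.
\item In the real sweep, with probability at least $1-we^{-w}$, no vertex that starts in $R\cap\{\tau<t_0+s\}$ lies in $L_t$ at any time $t\ge t_0+D$. This is guaranteed by an event which depends only on the $\alpha_p$ with $\tau(p)<t_0+D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an interval of length $w$ which is shuffled and then moved one position to the right, $w^2$ times in succession. Each move leaves one item behind. Any $i$ given items of the initial interval are all carried to the end with probability $(1-i/w)^{w^2}\le e^{-iw}$. Mark some items of the initial interval, and let $m$ be the number of marked items carried to the end. Summing over sets of marked items gives
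\begin{equation}\label{eq:carry}
\EE\,T^m\le(1+Te^{-w})^w.
\end{equation}

For ({\itshape a\,}), we may perform all future shuffles before all past shuffles, as in Claim~\ref{basic}. Let $u_0$ be the first position of $R$ with time at least $t+s$, and mark the items of $R$ to the left of $u_0+w$. The first $w^2$ future shuffles leave all but $m'$ of them to the left of $u_0+w^2$, where $m'$ satisfies~\eqref{eq:carry}. Later future shuffles do not move the items left behind.

Now follow these items through the past shuffles, and consider the $w^2$ past pools with right ends $u_0+w^2-1,\dots,u_0+2w^2-2$. All of these are shuffled before time $t'$. They leave all but $m''$ of the items to the left of $u_0+2w^2-w$, and hence outside $L_{t'}$. Conditionally on the earlier shuffles, $m''$ satisfies~\eqref{eq:carry}. Since $m_R\le m'+m''$ and different rows are shuffled independently, ({\itshape a\,}) follows.

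The vertices in ({\itshape b\,}) are never moved by a $\beta_p$. So only the second stage is needed, with $t=t_0$, and at most $we^{-w}$ of them are expected to be carried to the end. Positions that have ceased to be live are never touched again.
\end{proof}

\subsection{The Mixing Lemma}

For an arrangement and a row $R$, let $\xi_R$ be its restriction to $R\cap\{\tau<t_0+s\}$ and let $\zeta_R$ be its restriction to $R\cap\{\tau\ge t_1\}$. Write $\xi=(\xi_R)_R$ and $\zeta=(\zeta_R)_R$, and let $U_R$ be $V_R$ minus the image of $\xi_R$. In a uniform arrangement with the given row sets, conditionally on $\xi$, the $\zeta_R$ are independent uniform injections into the sets $U_R$. The outcome of the sweep behaves locally in the same way, even when distant rows are revealed completely.

\begin{lemma}[Mixing Lemma]\label{mix}
Let $G$ be a set of at most $T^2$ rows, and let $\cJ$ be a set of rows at distance more than $\ell$ from $G$. Let $\xi$ and $\zeta$ belong to the outcome $\pi$. Then the law of $(\xi,\zeta,\pi|_\cJ)$ changes negligibly in total variation when each $\zeta_R$ with $R\in G$ is replaced by a new, independent, uniform injection into $U_R$. The bound is uniform over all choices of the row sets.
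\end{lemma}

\begin{proof}
Let $G^+$ consist of the rows within distance $\ell$ of $G$; there are at most $T^4$ of them. Except with negligible probability, the event of Lemma~\ref{flush}({\itshape b\,}) holds for all of them. We condition on $\xi$ and on values of the $\alpha_p$ with $\tau(p)<t_0+D$ for which this is so. The inputs of the rows remain independent, and the initial order of each $U_R$ remains uniform.

Let $t\ge t_0+D$ and $Q\subseteq G^+$. Let $\Omega_t(Q)$ be the set of injections on $L_t\cap Q$ which map $L_t\cap R$ into $U_R$ for every row $R$ of $Q$. By our conditioning, $\rho_t|_{L_t\cap Q}\in\Omega_t(Q)$. Define
\[
\Delta_t(Q)=\Delta\big(\rho_t|_{L_t\cap Q}\ \big|\ \rho_t|_{L_t\setminus Q},\ \pi_t|_\cJ\big).
\]
Let $Q_1$ and $Q_2$ consist of the rows within distance $T$ and $3T$ of $Q$, respectively. Suppose that $Q_2\subseteq G^+$ and $t'=t+D\le t_1$. We shall prove that
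\begin{equation}\label{eq:contract}
\Delta_{t'}(Q)\le(1-\eps^2)\Delta_t(Q_2)+\eps^2\eta,
\end{equation}
where $\eta=2wT^5e^{-w}$ is negligible. Applying this to the last $w$ intervals of length $D$ before $t_1$ yields
\[
\Delta_{t_1}(G)\le(1-\eps^2)^w\,T^5\log T+\eta,
\]
which is negligible. The lemma then follows from Claim~\ref{basic}({\itshape b\,}), (D1), (D2), and Pinsker's inequality.

\smallskip\noindent\emph{Reordering the steps.}
Divide $[t,t')$ into at most $T$ layers, numbered from $1$. Call a step in layer $i$ \emph{inner} if both its rows are within distance $2(T-i)+1$ of $Q_1$. Every step with a row in $Q_1$ is inner, and every inner step has its rows in $Q_2$. An inner step shares no row with a non-inner step of an earlier layer. By Claim~\ref{basic}({\itshape d\,}), we may therefore perform all inner steps first.

Put $Z=(\rho_t|_{L_t\setminus Q_2},\pi_t|_\cJ)$, and let $\Phi\in\Omega_t(Q_2)$ denote the current restriction to $L_t\cap Q_2$. After the last inner step, let
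\begin{itemize}
\item $\phi$ be the restriction to $L_{t'}\cap Q$,
\item $\psi$ be the restriction to $L_{t'}\cap(Q_1\setminus Q)$, and
\item $z$ consist of $Z$ and the restriction to $L_t\cap(Q_2\setminus Q_1)$.
\end{itemize}
The remaining steps read and change only $z$. Hence (D1)--(D3) give
\begin{equation}\label{eq:sandwich}
\Delta_{t'}(Q)\le\Delta(\phi\mid\psi,z)\le\Delta(\Phi\mid Z),
\end{equation}
with $\Phi$ taken after the last inner step.

\smallskip\noindent\emph{Entropy gained by the inner steps.}
For an inner step $p$, let $S_p$ consist of $Z$, the restriction of $\Phi$ to the positions outside the two pools, and the sets $X$ and $Y$. It determines $M$ and is unchanged by the step. Put
\[
a_p=\log w-\HH(x\mid S_p)\qquad\text{and}\qquad b_p=\log w-\HH(y\mid S_p).
\]
Before the step we have $\HH(\Phi\mid S_p)\le\HH(x\mid S_p)+\log((w-1)!\,w!)$. After it we have $\HH(\Phi\mid S_p)=\HH(y\mid S_p)+\log((w-1)!\,w!)$. So $\Delta(\Phi\mid Z)$ decreases by at least $a_p-b_p$. Lemma~\ref{transfer} gives $b_p\le(1-\eps^2)a_p$. Let $B$ be the sum of $b_p$ over the inner steps. By~\eqref{eq:sandwich},
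\begin{equation}\label{eq:first}
\Delta_{t'}(Q)\le\Delta_t(Q_2)-\frac{\eps^2}{1-\eps^2}\,B.
\end{equation}

\smallskip\noindent\emph{Comparison with ideal steps.}
Let $\mu$ be the law of $(\phi,\psi,z)$. Let $\nu$ be the law this triple would have if the inner steps were ideal, starting from the same state at time $t$. We claim that
\begin{equation}\label{eq:kl}
\KL(\mu\|\nu)\le B.
\end{equation}
To see this, consider a third process with the same start. At step $p$ it ignores $x$ and draws $y$ from the conditional law of $y$ given $S_p$ in the real process. By induction, $(\Phi,Z)$ has the same law after every step in this process as in the real one. An ideal step differs from such a step only in that $y$ is uniform. By the chain rule, the relative entropy of the trajectory of the third process with respect to the ideal trajectory is $\sum b_p=B$. Data processing gives~\eqref{eq:kl}.

Next we bound $\nu$ pointwise. Condition on the permutation $g$ produced by the ideal inner steps; on $Q_1$ it is distributed as in Lemma~\ref{flush}. Let $m_1$ and $m_2$ count the stale positions in $Q$ and in $Q_1\setminus Q$, respectively.

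No position of time at least $t+s+wq$ is touched before time $t$. So on the fresh positions, $\phi$ and $\psi$ display entries of the initial arrangement $\rho_{t_0}$. In particular, the fresh part of $\phi$ is a uniform injection determined by the inputs of $Q$. By Claim~\ref{basic}({\itshape e\,}), both $z$ and the fresh part of $\psi$ are determined by the inputs of rows outside $Q$. Therefore, for any possible values $\phi_0,\psi_0,z_0$,
\[
\PP(\phi_0,\psi_0,z_0\mid g)\le\frac{T^{m_1}}{|\Omega_{t'}(Q)|}\;
\PP(\psi=\psi_0\text{ on the fresh positions},\ z=z_0\mid g).
\]
The sum of the last probability over all $\psi_0$ and $z_0$ is at most $T^{m_2}$. Averaging over $g$ shows that $\nu\le\mathrm{unif}\otimes\nu'$ for a measure $\nu'$ whose total mass, by Lemma~\ref{flush}, is at most
\[
\EE\,T^{m_1+m_2}\le(1+Te^{-w})^{2wT^4}\le e^\eta.
\]
We normalise $\nu'$ and use it in~\eqref{eq:deficit}. Together with~\eqref{eq:sandwich} and~\eqref{eq:kl}, this gives
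\begin{equation}\label{eq:second}
\Delta_{t'}(Q)\le B+\eta.
\end{equation}
Multiplying~\eqref{eq:first} by $1-\eps^2$ and~\eqref{eq:second} by $\eps^2$, and adding, we obtain~\eqref{eq:contract}.
\end{proof}

\subsection{The Shuffling Lemma}

A permutation of $\ZZ_n$ is \emph{$d$-small} if it moves at most $d$ positions, each by cyclic distance at most $d$. Let $m\le n-r$. We write $\cA_p^+(m,\gamma)$ for the set of arrangements $\sigma$ in which the $(k-1)$-set $\sigma([p,p+r))$ has fewer than $(\frac12+\gamma)m$ neighbours in the $m$ positions following $[p,p+r)$. The set $\cA_p^-(m,\gamma)$ is defined in the same way with the $m$ preceding positions.

\begin{lemma}[Shuffling Lemma]\label{shuffle}
Let $d=T^3$. There is a random arrangement $\sigma$, given as a function of independent random variables, with the following properties.
\begin{enumerate}[label=\alabel]
\item Each cut $c$ has a set $\cV_c$ of these variables such that $\sigma([c,c'))$ is determined by $\cV_c\cup\cV_{c'}$. The sets $\cV_c$ and $\cV_{c'}$ are disjoint if $c$ and $c'$ are more than $10d^5$ apart.
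\item For every $d$-small $f$ and every set $\cE$, each of $\PP(\sigma f\in\cE)$ and $\PP(\sigma\in\cE)$ is at most twice the other plus a negligible term.
\item $\PP\big(\sigma\in\cA_p^\pm(w,\eps/2)\big)\le3d^{-12}$ for every $p$ and both signs.
\end{enumerate}
\end{lemma}

We first construct a random permutation of the positions that has the first two properties.

\begin{claim}\label{keys}
For every large integer $d$ there is a random permutation $g_d$ of $\ZZ_n$ which satisfies \textup{({\itshape a\,})} and \textup{({\itshape b\,})} in place of $\sigma$, with an error term smaller than any fixed power of $1/d$. Moreover, for any three cuts and any value $g$ of $g_d$, there is a $20d^5$-small permutation $f$ such that
\begin{itemize}
\item $f([c,c'))=g([c,c'))$ for any two $c,c'$ of these cuts, and
\item $f$ moves only positions within distance $20d^5$ of these cuts.
\end{itemize}
\end{claim}

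\begin{proof}
Put $N=d^5$. If $n\le20N$, a uniformly random permutation has all these properties. So let $n>20N$. Take independent variables $\vartheta_u$, $u\in\ZZ_n$, with density proportional to $e^{-|x|/\sqrt N}$ on $[-N,N]$. Extend them periodically to $u\in\ZZ$, and give $u$ the \emph{key} $\kappa_u=u+\vartheta_u$. The keys are almost surely distinct. Let
\[
\operatorname{rk}(u)=u+|\{v>u\colon\kappa_v<\kappa_u\}|-|\{v<u\colon\kappa_v>\kappa_u\}|.
\]
This is a bijection of $\ZZ$ that commutes with translation by $n$ and numbers the keys in increasing order. Among such numberings it is the only one for which $\operatorname{rk}(u)-u$ sums to zero over a period. Let $g$ be its inverse, and let $g_d$ be $g$ modulo $n$.

We have $|\operatorname{rk}(u)-u|\le2N$, and $\operatorname{rk}(u)$ depends only on the $\vartheta_v$ with $|v-u|\le2N$. So ({\itshape a\,}) holds with $\cV_c=\{\vartheta_v\colon|v-c|\le4N\}$.

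Given three cuts, consider the union of the three intervals $[c-2N,c+2N)$. Let $f$ sort each component of this union by keys. The zero sum means that every cut is crossed by equally many positions in both directions. Hence $f$ and $g$ carry the same positions across each of the three cuts, as required.

For ({\itshape b\,}), lift a $d$-small $f$ to a periodic bijection of $\ZZ$ with displacements at most $d$. Their sum over a period is a multiple of $n$ of absolute value at most $d^2$, so it is zero. Call $(\vartheta_u)$ \emph{tame} if, for every $u$ within distance $10N$ of a position moved by~$f$, we have $|\vartheta_u|\le N/2$ and the interval $[u,u+4d)$ contains more than $2d$ keys. The number of keys in such an interval is a sum of independent indicators with mean $4d$. So the probability of not being tame is smaller than any fixed power of $1/d$.

For tame $(\vartheta_u)$, redistribute the keys by giving $g(f(c))$ the key $\kappa_{g(c)}$, for every $c$. This changes at most $d$ of the $n$ variables, each by at most $5d$. So they stay in $[-N,N]$, and their joint density is multiplied by at least $e^{-5d^2/\sqrt N}\ge\frac12$. The new keys yield the permutation $gf$. The redistribution is injective, and it preserves volume because it is piecewise a permutation of the keys. Hence $\PP(\text{tame},\ g_df\in\cE)\le2\PP(g_d\in\cE)$. The reverse comparison follows on applying this to $f^{-1}$ and $\cE f^{-1}$.
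\end{proof}

\begin{proof}[Proof of Lemma~\ref{shuffle}]
We shall take $\sigma=\sigma_0g_d$ for a suitable fixed arrangement $\sigma_0$. Then ({\itshape a\,}) and ({\itshape b\,}) follow from Claim~\ref{keys}. Set
\[
d_0=d,\quad d_{j+1}=d_j^6,\quad m_j=\min(d_j,n-r)\quad(j\ge0),\qquad m_{-1}=w.
\]
For $j\ge-1$ let $\gamma_j=(1-2^{-j-2})\eps$, and abbreviate $\cA_p^\pm(m_j,\gamma_j)$ by $\cA_{p,j}^\pm$. If $m_j=n-r$, then $\cA_{p,j}^\pm$ is empty by~\eqref{eq:deg}. By downward induction on $j\ge0$ we find arrangements $\sigma_j$ with
\begin{equation}\label{eq:scale}
\PP\big(\sigma_jg_{d_j}\in\cA_{p,j}^\pm\big)\le d_j^{-12}\qquad\text{for all $p$ and both signs.}
\end{equation}
For large $j$ any arrangement will do.

We first show that~\eqref{eq:scale} implies
\begin{equation}\label{eq:down}
\PP\big(\sigma_jg_{d_j}\in\cA_{p,j-1}^\pm\big)\le3d_j^{-12}.
\end{equation}
We may assume $m_{j-1}<n-r$. Shuffle the $m_j$ positions tested in $\cA_{p,j}^\pm$. By Hoeffding's inequality, this takes an arrangement outside $\cA_{p,j}^\pm$ into $\cA_{p,j-1}^\pm$ with probability at most $\exp(-2\eps^24^{-j-2}m_{j-1})$. This is smaller than any fixed power of $1/d_j$, uniformly in $j$, because $m_{-1}=w$, while $m_{j-1}=d_j^{1/6}$ and $4^j\le\log d_j$ for $j\ge1$. The shuffle is $d_j$-small, so property ({\itshape b\,}) gives~\eqref{eq:down}.

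For $j=0$, inequality~\eqref{eq:down} is ({\itshape c\,}). It remains to construct $\sigma_{j-1}$ from $\sigma_j$ for $j\ge1$. Let $g'=g_{d_j}$ and $g=g_{d_{j-1}}$ be independent. Membership in $\cA_{p,j-1}^\pm$ depends on three cuts only. So Claim~\ref{keys} lets us replace each value of $g$ by a $d_j$-small permutation acting near these cuts. By ({\itshape b\,}) and~\eqref{eq:down},
\[
\PP\big(\sigma_jg'g\in\cA_{p,j-1}^\pm\big)\le7d_j^{-12}.
\]
By Markov's inequality, the event
\[
\PP\big(\sigma_jg'g\in\cA_{p,j-1}^\pm\ \big|\ g'\big)>d_{j-1}^{-12}
\]
has probability at most $7d_j^{-10}$. As an event about $g'$, it depends only on cuts within distance $3d_j$ of $p$ or $p+r$. By ({\itshape a\,}), it shares variables with $O(d_j^5)$ of the other events of this kind. Lemma~\ref{LLL} yields a value of $g'$ for which none of them occurs, and we put $\sigma_{j-1}=\sigma_jg'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

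\subsection{Finding a clock}

We first derive Theorem~\ref{main} from Theorem~\ref{clock}. Suppose that it fails for some $\eps$. Then for every $i$ there is a counterexample whose parameters $(n_i,k_i)$ are not $i$-resonant. Taking $a=n_i$ and $b=0$ shows that $n_i>i$.

Assume first that there is a non-zero pair of integers $(a,b)$ such that $n_i$ divides $a(k_i-1)+b$ for infinitely many $i$. We may take $a\ge0$. Then $a\ge1$ because $n_i\to\infty$, and $b\le-1$ by non-resonance. For large $i$ of this kind, Theorem~\ref{clock} applies with $q=a$ and $s=-b$, a contradiction.

Otherwise, consider the points $(q/n_i,\,q(k_i-1)/n_i)$, $q\in\ZZ_{n_i}$, of the torus $\mathbb R^2/\ZZ^2$. Every non-trivial character has average zero on these points for all large $i$. By Weyl's criterion they become equidistributed. So for large $i$ one of them lies in $(\delta,2\delta)^2$, where $\delta=1/(2T_0(\eps,2))$. Theorem~\ref{clock} then applies with $\lambda=2$, again a contradiction.

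The next three subsections prove Theorem~\ref{clock}.

\subsection{Separating the two halves}

Fix a half, with its times and rows. A \emph{repair} of an arrangement $\sigma$ for this half is a permutation $g$ such that
\begin{itemize}
\item $g$ preserves each row and moves only positions with time in $[t_0+s,t_1)$, and
\item $\sigma g$ maps every window of this half to an edge.
\end{itemize}
If $W_p$ belongs to the other half, then neither $p$ nor $p+r$ has its time in $[t_0+s,t_1)$. By~\eqref{eq:inout}, we then have $g(W_p)=W_p$. Repairs for different halves move disjoint sets of positions, so they commute. Consequently, if $\sigma$ has repairs $g_1$ and $g_2$ for the two halves, then $\sigma g_1g_2$ is a tight Hamiltonian cycle. It suffices to find such a $\sigma$.

\subsection{Cutting a half into segments}

In each ring with at least $20\ell$ rows, choose two or more rows as \emph{junctions}, so that the arcs between consecutive junctions have length between $10\ell$ and $20\ell$. Shorter rings get no junctions. A \emph{segment} is either such a short ring or the set of rows strictly between two consecutive junctions, its \emph{ends}. Every step has a row in exactly one segment. For a junction $J$, let $N_J$ be the set of rows within distance $\ell$ of~$J$.

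Given an arrangement $\sigma$, consider the sweep with the same row sets as $\sigma$. For each junction $J$, independently, draw an ordering $\omega_J$ of the row $J$ from the conditional law of $\pi|_J$ given that
\[
\xi(\pi)=\xi(\sigma)\qquad\text{and}\qquad\zeta_R(\pi)=\zeta_R(\sigma)\ \text{ for all }R\in N_J.
\]
If this condition has probability zero, put $\omega_J=\sigma|_J$. In either case $\omega_J$ has the same $\xi_J$ and $\zeta_J$ as $\sigma$. By Claim~\ref{basic}({\itshape c\,}) and ({\itshape e\,}), this conditional law depends only on the cuts in or next to the rows within distance $2\ell$ of $J$. We realise $\omega_J$ as a function of these cuts and of one new independent random variable attached to $J$.

Order each junction $J$ by $\omega_J$. A segment $\Sigma$ is \emph{completable} if the positions with time in $[t_0+s,t_1)$ can be reordered within each row of $\Sigma$ so that, for every step $p$ with a row in $\Sigma$, the window $W_p$ carries an edge. Given the row sets, the content of $W_p$ depends only on the two rows of the step. So if all segments are completable, then $\sigma$ has a repair for this half. Let $\cB_\Sigma$ be the event that $\Sigma$ is not completable.

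\begin{claim}\label{segment}
Let $\sigma$ be uniform among the arrangements with given row sets. Then, up to a negligible term,
\[
\PP(\cB_\Sigma)\le w\sum_p\Big(\PP\big(\sigma\in\cA_p^+(w,\eps/2)\big)+\PP\big(\sigma\in\cA_{p+1}^-(w,\eps/2)\big)\Big),
\]
where $p$ runs over the steps with a row in $\Sigma$.
\end{claim}

\begin{proof}
Suppose that $\Sigma$ has ends $J$ and $J'$, and put $G=\Sigma\setminus(N_J\cup N_{J'})$. The event $\cB_\Sigma$ is determined by the data
\begin{equation}\label{eq:data}
\xi,\qquad(\omega_J,\zeta_{N_J}),\qquad\zeta_G,\qquad(\omega_{J'},\zeta_{N_{J'}}).
\end{equation}
Given $\xi$, the last three entries are independent, and all the $\zeta_R$ are uniform.

We compare this with the corresponding data of the outcome $\pi$, with $\pi|_J$ and $\pi|_{J'}$ in place of $\omega_J$ and $\omega_{J'}$. There $\xi$ has the same law. Given $\xi$, the second and fourth entries are independent by Claim~\ref{basic}({\itshape e\,}). Apply the Mixing Lemma to $G$, with $\cJ=\{J,J'\}$. At negligible cost it makes $\zeta_G$ uniform and independent of those two entries. Then apply it to $N_J$ and to $N_{J'}$, with $\cJ=\varnothing$. This makes $\zeta_{N_J}$ and $\zeta_{N_{J'}}$ uniform, while we keep the conditional laws of $\pi|_J$ and $\pi|_{J'}$. The result is exactly the law of~\eqref{eq:data}. So the two laws differ negligibly in total variation. If $\Sigma$ is a short ring, the data are just $\xi$ and $\zeta_\Sigma$, and a single application with $G=\Sigma$ gives the same conclusion.

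By Claim~\ref{basic}({\itshape b\,}), the outcome itself completes its data if all steps with a row in $\Sigma$ are dense. By Claim~\ref{basic}({\itshape a\,}), the arrangement before step $p$ has the same law as $\sigma$, and this law is invariant under permutations of each pool. A union bound over the $2w$ vertices in the pools shows that step $p$ fails to be dense with probability at most $w$ times the $p$-th summand.
\end{proof}

\subsection{Completing all segments at once}

Let $\sigma$ be the random arrangement of the Shuffling Lemma, with $d=T^3$. Consider the events $\cB_\Sigma$ for the segments of both halves.

Fix $\Sigma$, and let $\Sigma^+$ consist of the rows within distance $3\ell$ of $\Sigma$. It contains at most $27\ell T\le d$ positions. The event $\cB_\Sigma$ depends only on the cuts in or next to $\Sigma^+$ and on the variables attached to the ends of $\Sigma$. Each cut is relevant to $O(1)$ segments. By Lemma~\ref{shuffle}({\itshape a\,}), the event $\cB_\Sigma$ therefore shares variables with $O(d^6)$ of the others.

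To bound its probability, let $f$ shuffle each row of $\Sigma^+$, independently of everything else. Then $f$ is $d$-small. By Lemma~\ref{shuffle}({\itshape b\,}), up to a negligible term, $\PP(\cB_\Sigma)$ is at most twice the probability of the same event for $\sigma f$. Given $\sigma$, the arrangement $\sigma f$ is uniform on all rows relevant to Claim~\ref{segment}, so that claim applies to it. Moreover, parts ({\itshape b\,}) and ({\itshape c\,}) of Lemma~\ref{shuffle} give
\[
\PP\big(\sigma f\in\cA_p^\pm(w,\eps/2)\big)\le7d^{-12}.
\]
At most $d$ steps have a row in $\Sigma$. Hence $\PP(\cB_\Sigma)\le28wd^{-11}+d^{-11}\le d^{-10}$ for large~$T$.

By Lemma~\ref{LLL}, with positive probability all segments of both halves are completable. Then $\sigma$ has a repair for each half. This proves Theorem~\ref{clock}, and with it Theorem~\ref{main}.\qed

\subsection{Deducing Corollary~\ref{cor}}

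Let $A$ be the constant of Theorem~\ref{main} for $\eps/2$, and put $A'=A^2(A+1)$. If $n>Ak$, then $0<a(k-1)+b<n$ for all admissible $a$ and $b$, which gives~({\itshape a\,}). For fixed $n,a,b$, the congruence $a(k-1)+b\equiv0\pmod n$ has at most $a$ solutions $k$ modulo $n$. So at most $A'$ values of $k$ are resonant, which gives ({\itshape b\,}).

For ({\itshape c\,}), fix $k$. If $n'>k$ and $(n',k)$ is $A$-resonant, then $jn'=a(k-1)+b$ for some $1\le j\le A$. This leaves at most $A'$ values of $n'$. So when $n-k>A'$, some $n'\in[n-A',n]$ is not resonant. If also $n-k\ge2A'/\eps$, then any $n'$ vertices induce a $k$-graph satisfying~\eqref{eq:deg} with $\eps/2$, and Theorem~\ref{main} applies to it.\qed

\section{Proof of Theorem~\ref{lower}}

When $n$ is close to $2k$, every Hamiltonian cycle contains two edges of the middle level which are complementary on $X$. It is enough to delete one of the two, and the next claim spreads these deletions evenly.

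\begin{claim}\label{halve}
Let $|U|=2m\ge4$, and let a set $N(S)\subseteq U\setminus S$ be given for every $S\in\binom U{m-1}$. Then there is a family $\cF\subseteq\binom Um$ containing exactly one set of each complementary pair such that, for every $S$,
\[
|\{v\in N(S)\colon S\cup\{v\}\in\cF\}|\le\tfrac12|N(S)|+\sqrt{2(m+1)\log(m+1)}.
\]
\end{claim}

\begin{proof}
Toss a fair coin for each complementary pair. The supersets of a given $S$ belong to distinct pairs. By Hoeffding's inequality, the bound for $S$ fails with probability at most $(m+1)^{-4}$. This event depends on at most $m+1$ coins, and each coin affects at most $2m$ events. So Lemma~\ref{LLL} applies.
\end{proof}

\noindent\textbf{Case 1} ($n=2k$)\textbf{.}
Let $j=\lfloor k/2\rfloor$ and $|X|=2j$. For a $(k-1)$-set $S$, let $N(S)$ consist of the vertices that extend it to a $k$-set of level $j$. Then $|N(S)|\le k/2+2$. Apply Claim~\ref{halve} with $U=V$, and let $H$ contain all $k$-sets except the members of $\cF$ of level $j$. We obtain
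\[
\delta_{k-1}(H)\ge\tfrac34k-O(\sqrt{k\log k}).
\]
In any arrangement the average level of the windows is $j$, so some window has level~$j$. Its complement is also a window of level $j$, and one of the two is not an edge.

\smallskip\noindent\textbf{Case 2} ($|n-2k|=1$)\textbf{.}
Let $j=\lfloor n/3\rfloor$ and $|X|=2j$. Apply Claim~\ref{halve} with $U=X$ and $N(S)=X\setminus S$. Let $H$ contain all $k$-sets $e$ with $e\cap X\notin\cF$. A $(k-1)$-set of level $j-1$ loses at most $j/2+O(\sqrt{n\log n})$ neighbours. One of level $j$ loses at most $n-j-k+1=n/6+O(1)$ neighbours, and the others lose none. Hence
\[
\delta_{k-1}(H)\ge n/3-O(\sqrt{n\log n})=\big(\tfrac23-o(1)\big)(n-k).
\]

Given an arrangement $\pi$, put $y_p=(2k-n)\big(|\pi(W_p)\cap X|-j\big)$. The windows $W_p$ and $W_{p+k}$ together cover every position once, except for one position, which they cover $1+2k-n$ times. Thus $y_p+y_{p+k}$ equals $1$ if the vertex at this position is in $X$, and $0$ otherwise. Since $n$ is odd, the sequence $y_0,y_k,y_{2k},\dots,y_{nk}=y_0$ has two consecutive terms which are both positive or both non-positive. They must then both be zero. The traces of the two corresponding windows on $X$ are complementary $j$-sets, so one of these windows is not an edge.\qed

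\end{document}
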